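\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\rr{\mathbb{R}}
\def\cc{\mathbb{C}}
\def\zz{\mathbb{Z}}
\def\C{\mathcal{C}}
\def\LL{\mathcal{L}}
\def\SL{\mathrm{SL}}
\def\Spin{\mathrm{Spin}}
\def\sll{\mathfrak{sl}}
\def\hol{\mathfrak{hol}}
\def\pa{\partial}
\def\na{\nabla}
\def\t{\otimes}
\def\Ga{\Gamma}
\def\Om{\Omega}
\def\La{\Lambda}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\ph{\varphi}
\def\ep{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\title[An $h$-principle for twistor spinors]{An $h$-principle for twistor spinors on closed four-manifolds of split signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which closed four-manifolds carry a conformal spin structure of signature $(2,2)$ with a nowhere vanishing chiral twistor spinor taking values in a given non-trivial oriented flat line bundle. They are exactly the spin manifolds whose Euler characteristic and signature satisfy $2|e|=3|\sign|$. Every homotopy class of the underlying algebraic data is realised, and the conformal holonomy algebra can be taken to be the full stabiliser $\sll(3,\rr)\ltimes\rr^3$ of a spin tractor. In particular this algebra occurs on every closed parallelisable four-manifold. The main technical step is a modification of foliations along transverse annuli which kills their top leafwise cohomology.
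\end{abstract}

\maketitle

\section{Introduction}

The twistor equation is an overdetermined conformally invariant equation on spinors, and each solution reduces the conformal holonomy. In split signature solutions are plentiful locally. Hammerl and Sagerschnig \cite{hs} interpreted a construction of Dunajski and Tod \cite{dt} as a Fefferman-type construction, which leads from a projective structure of dimension $n$ to a conformal structure of signature $(n,n)$ with a pure twistor spinor. They showed that the conformal holonomy of the resulting space lies in $\SL(n+1)\ltimes\La^2(\rr^{n+1})^*$. These spaces were subsequently characterised, and identified with conformal classes of Patterson--Walker metrics, in \cite{hsstz1,hsstz2}. The local theory extends well beyond this class. Metrics with parallel pure spinors have explicit normal forms \cite{bryant,dunajski}, their relation to twistor spinors is explained in \cite{lischewski}, and conformal holonomy is now known to obey a Berger criterion \cite{hammerl}.

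Much less is known about the closed manifolds on which such a reduction can exist. The Fefferman spaces themselves are never compact, and neighbouring geometries are rigid. In Riemannian signature, a twistor spinor on a closed manifold forces the conformal class to contain an Einstein metric with a Killing spinor, cf.\ \cite{bfgk}. In signature $(2,2)$, two independent parallel spinors of the same chirality occur only on tori and primary Kodaira surfaces \cite{kamada}. The locally conformal version of this condition still confines the manifold to a short list of complex surfaces \cite{dgmy}. The twistor spinors of generic distributions in dimensions five and six \cite{hs2} are governed by open conditions, but in signature $(2,2)$ the kernel of a chiral twistor spinor has to be \emph{integrable}.

In this paper we show that a single twistor spinor in signature $(2,2)$ is nevertheless completely flexible, once it is allowed to take values in a flat line bundle. Let $M$ be a closed connected four-manifold and $E$ any oriented flat real line bundle on $M$ with non-trivial holonomy. We prove that every pair consisting of a split-signature metric and a nowhere vanishing chiral spinor is homotopic to one in which the spinor solves the twistor equation with values in $E$, Theorem \ref{thm-main}. The twist is invisible to the conformal holonomy algebra, and we can arrange for this algebra to be exactly $\sll(3,\rr)\ltimes\rr^3$. It follows that such a structure exists if and only if
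\[
M\text{ is spin}\qquad\text{and}\qquad 2|e(M)|=3|\sign(M)|,
\]
Corollary \ref{cor-top}. So this holonomy algebra is realised on every closed parallelisable four-manifold, on $K3\,\#\,(S^2\times S^2)\,\#\,(S^1\times S^3)$, and with any finitely presented fundamental group that has infinite abelianisation, Corollary \ref{cor-ex}. We know of no earlier general existence theorem of this kind.

The proof retains from \cite{hs} only the bundle $T^*[2]$ on which the Fefferman space lives, and replaces its base by the leaf space of a foliation. The twistor equation then becomes a pair of conditions along the leaves, Proposition \ref{prop-spinor}. We start from an arbitrary foliation, supplied by Thurston's theorem \cite{thurston}, and concentrate the failure of the first condition in small boxes. Through each box we lead a transverse annulus around which $E$ has non-trivial holonomy, and we change the foliation along it, Proposition \ref{prop-model}. The new holonomy absorbs the error, and it also removes the obstruction to the second condition, Proposition \ref{prop-exact}.

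Several ideas are borrowed from differential topology. The foliation in our model is a version of the Reeb-type filling used by Thurston \cite{thurston}, and the transport of top-degree forms along leaves is Haefliger's \cite{haefliger}. That a flat line bundle can turn a rigid geometry into a flexible one is familiar from conformal symplectic structures \cite{em,bm}. The statement for parallelisable manifolds is analogous to Vogel's theorem on Engel structures \cite{vogel}.

\subsubsection*{Outlook}
The holonomy of $E$ is essential to our argument. We do not settle the existence problem for untwisted twistor spinors, and in particular we obtain nothing when $b_1(M)=0$. We also use that the leaves are surfaces, so the corresponding question in signature $(n,n)$ with $n\geq3$ is left open.

\section{Twistor spinors in signature $(2,2)$ and some background on foliations}

All objects are smooth.

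\subsection{Conformal spin structures}\label{sec-spin}
We write $\Spin(2,2)=\SL(2,\rr)\times\SL(2,\rr)$ for the connected spin group. A conformal spin structure $\C$ of signature $(2,2)$ has real spinor bundles $S_\pm$ of rank two. The twistor equation
\[
D_a\chi+\tfrac14\gamma_a\gamma^bD_b\chi=0
\]
is conformally invariant for $\chi\in\Ga(S_+[\frac12])$. If $E$ is an oriented flat real line bundle, the same equation defines \emph{twistor spinors with values in $E$}. They are ordinary twistor spinors on the universal cover, which deck transformations multiply by positive constants.

Twistor spinors correspond to parallel sections of the spin tractor bundle associated with the representation $\rr^4$ of $\Spin(3,3)=\SL(4,\rr)$, see \cite{hs}. This bundle has quotient $S_+[\frac12]$ and subbundle $S_-[-\frac12]$, and the tractor curvature acts on the subbundle by the Weyl curvature. A non-zero twistor spinor with values in $E$ therefore gives
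\begin{equation}\label{eq-hol}
\hol(\C)\subset\mathfrak h:=\sll(3,\rr)\ltimes\rr^3 ,
\end{equation}
where $\mathfrak h$ is the Lie algebra of the stabiliser $H$ of a non-zero vector in $\rr^4$.

If $\chi$ has no zeros, its square $\chi^2$ is a decomposable $2$-form of conformal weight $3$. Its kernel $\xi\subset TM$ is totally isotropic. Thus $\chi^2$ orients $TM/\xi$, and a metric in $\C$ identifies $\xi$ with $(TM/\xi)^*$. Accordingly, a \emph{formal structure} on a four-manifold $M$ is a co-oriented plane field $\xi$ together with an isomorphism $\theta:\xi\to(TM/\xi)^*$.

Conversely, a formal structure determines a metric, a spin structure and a nowhere vanishing chiral spinor, up to contractible choices. To see this, declare a complement of $\xi$ to be isotropic and choose a positive volume form on $TM/\xi$. The covering $\Spin(2,2)\to\mathrm{SO}_o(2,2)$ maps the stabiliser of a chiral spinor isomorphically onto that of its square, which gives the required lift.

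\subsection{Leafwise forms}\label{sec-leafwise}
Let $F\subset TM$ be a co-oriented foliation by surfaces. The bundle $N=TM/F$ is flat along the leaves for the Bott connection. Fix an oriented flat real line bundle $L$ on $M$. Using the weights of projective geometry, we write $W[w]=W\t(\La^2N)^{w/3}$ and
\[
\LL=L[2],\qquad V=N^*\t\LL .
\]
A bundle of the form $\mathbb T[w]\t L^k$, with $\mathbb T$ a tensor bundle of $N$ and $k>0$, will be called \emph{positive}. For any leafwise flat bundle $W$ we have the complex $(\Om^\bullet(F;W),d_F)$ of leafwise forms, with cohomology $H^\bullet(F;W)$.

We shall often use the following form of the Poincar\'e lemma. Consider a foliated chart $U\times D$ whose plaques are open discs $D$, and trivialise $W$ along the plaques by parallel transport. Let $D'\subset D$ be compact and $D''\subset D$ an open disc. Then every $\rho\in\Om^2(F;W)$ supported in $U\times D'$ can be written as
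\begin{equation}\label{eq-move}
\rho=\Big(\int_D\rho\Big)\t\mu+d_F\alpha,\qquad \sup|\alpha|\leq C\sup|\rho| .
\end{equation}
Here $\mu$ is a fixed $2$-form of integral $1$ with compact support in $D''$. The form $\alpha$ is supported over a fixed compact subset of $D$, and it vanishes on the plaques on which $\rho$ vanishes. The constant depends only on $D$, $D'$ and $\mu$.

Applying \eqref{eq-move} along chains of plaques and using a partition of unity gives the following, cf.\ \cite{haefliger}:
\begin{itemize}
\item[$(*)$] If $\rho$ has compact support and every leaf through this support meets an open set $O$, then $\rho$ is cohomologous to a form with compact support in $O$.
\end{itemize}

\subsection{Soldered foliations}
A \emph{soldered foliation} is a pair $(F,\theta)$ in which $\theta\in\Om^1(F;V)$ is an isomorphism $F\to V$ and $d_F\theta=0$. Since $\LL$ is oriented, it has an underlying formal structure, well defined up to homotopy.

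The \emph{standard example} is the total space of $T^*\Sigma[2]\t L$ over an oriented surface $\Sigma$, foliated by the fibres, with the tautological form $\theta$. Every soldered foliation has this form near a transverse surface $\Sigma$, the identification being the leafwise primitive of $\theta$ that vanishes on $\Sigma$.

Explicitly, choose oriented transverse coordinates $x^a$ and a positive parallel local section of $L$. These trivialise $\LL$, and we may write $\theta=d_Fp_a\t dx^a$. Then $(x^a,p_a)$ are coordinates on $M$. Two such systems are related by
\begin{equation}\label{eq-trans}
\tilde x=\tilde x(x),\qquad \tilde p_a\,d\tilde x^a=\Om^2p_a\,dx^a+q_a(x)\,dx^a,\qquad \Om^2=cJ^{2/3},
\end{equation}
where $J=\det(\pa\tilde x/\pa x)$, and the two parallel sections are related by $l=c\,\tilde l$.

We call an $\LL$-valued metric $g$ \emph{adapted} if $g(X,\cdot)=\theta(X)$ for all $X\in F$. The adapted metrics form a non-empty affine space modelled on $\Ga(S^2N^*\t\LL)$, and each defines a conformal structure of signature $(2,2)$. In coordinates,
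\begin{equation}\label{eq-metric}
g=2\,dp_a\,dx^a+\Phi_{ab}(x,p)\,dx^adx^b,
\end{equation}
and under \eqref{eq-trans} the local representatives satisfy $\tilde g=\Om^2g$.

\begin{prop}\label{prop-spinor}
The expression $\delta(g)=\dfrac{\pa\Phi_{ab}}{\pa p_b}\,dx^a$ is a well-defined section of $N^*$. If it vanishes, the conformal structure has a spin structure and a nowhere vanishing twistor spinor with values in $L^{-3/4}$. This spinor has kernel $F$ and is parallel for each local metric \eqref{eq-metric}.
\end{prop}

\begin{proof}
Put $\Upsilon=d\log J$ and $\Ga^c_{ab}=\frac{\pa x^c}{\pa\tilde x^d}\frac{\pa^2\tilde x^d}{\pa x^a\pa x^b}$, so that $\Ga^b_{ab}=\Upsilon_a$. Substituting \eqref{eq-trans} into $\tilde g=\Om^2g$ gives, up to terms independent of $p$,
\[
\Phi_{ab}=\Om^{-2}\tilde\Phi_{cd}\frac{\pa\tilde x^c}{\pa x^a}\frac{\pa\tilde x^d}{\pa x^b}+\tfrac23(\Upsilon_ap_b+\Upsilon_bp_a)-2\Ga^c_{ab}p_c .
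\]
Apply $\pa/\pa p_b$. The first term gives the components of $\delta(\tilde g)$, and the others give $2\Upsilon_a-2\Upsilon_a=0$. Hence $\delta(g)$ is well defined.

The gradient of $x^c$ for \eqref{eq-metric} is $\pa/\pa p_c$, so the Levi-Civita connection satisfies
\begin{equation}\label{eq-LC}
D\,dx^c=\tfrac12\frac{\pa\Phi_{ab}}{\pa p_c}\,dx^a\t dx^b,\qquad
D(dx^1\wedge dx^2)=\tfrac12\,\delta(g)\t dx^1\wedge dx^2 .
\end{equation}
Use the spin structure described in \ref{sec-spin}, and let $\chi$ be the distinguished local spinor with square $dx^1\wedge dx^2$. If $\delta(g)=0$, then $\chi$ is parallel and hence a twistor spinor. On overlaps $d\tilde x^1\wedge d\tilde x^2=c^{-3/2}\Om^3dx^1\wedge dx^2$. Thus $\tilde\chi=c^{-3/4}\chi$ as sections of $S_+[\frac12]$, and the sections $\chi\t l^{-3/4}$ fit together.
\end{proof}

The Fefferman spaces of projective surfaces arise when $\Phi$ is linear in $p$. It is the freedom of a general $\Phi$ that allows the following.

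\begin{prop}\label{prop-div}
If $H^2(F;W)=0$ for all positive bundles $W$, then there is an adapted metric with $\delta(g)=0$.
\end{prop}

\begin{proof}
Through $\theta$ the leaves carry a flat torsion-free connection with affine coordinates $p_a$. For a leafwise flat bundle $W'$, the divergence $\Ga(W'\t F)\to\Ga(W')$ is identified with
\[
d_F:\Om^1(F;W'\t\La^2F)\to\Om^2(F;W'\t\La^2F).
\]
As $\La^2F=\La^2N^*[4]\t L^2$, it is onto for $W'=N^*$ and for $W'=\La^2N^*\t\LL$.

Take any adapted metric $g_0$ and write $\pa^a=\pa/\pa p_a$. By the above we can solve, in turn,
\[
\pa^bX_{ab}=\delta(g_0)_a,\qquad \pa^av_{a;bc}=X_{bc}-X_{cb},
\]
for $X\in\Ga(N^*\t F)$ and $v\in\Ga(F\t\La^2N^*\t\LL)$. Set $Y_{ab}=\pa^cv_{a;cb}$. Then $\pa^bY_{ab}=0$, and
\[
Y_{12}-Y_{21}=\pa^1v_{1;12}+\pa^2v_{2;12}=X_{12}-X_{21}.
\]
So $X-Y$ is a section of $S^2N^*\t\LL$, and $g=g_0-(X-Y)$ has $\delta(g)=0$.
\end{proof}

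\section{A model along a transverse annulus}

\subsection{The construction}
Let $T,\ka>0$, and let $A=(\rr/T\zz)\times\rr$ have coordinates $(t,y)$. Suppose that $L\to A$ has a positive section $l$ with $\na l=\ka\,dt\t l$. For a function $\la:\rr\to(0,1]$, the frame $(\la(y)dt,\,dy)$, tensored with $(\pa_t\wedge\pa_y)^{2/3}\t l$, identifies $T^*A[2]\t L$ with $A\times\rr^2$. We denote the fibre coordinate by $u=(u_1,u_2)\in\rr^2=\cc$. The standard soldering form is then $du$.

We fix some planar data, independent of $T$ and $\ka$. Let $B_1,\dots,B_4$ be the closed discs of radius $r_0=\frac14$ about the points $\pm1\pm i$, each with polar coordinates $(r,\ph)$. Choose a closed $1$-form $\si$ on $\cc\setminus\{\pm1\pm i\}$ such that
\begin{itemize}
\item $\si$ is invariant under $u\mapsto-u$;
\item $\si$ is supported in $\{\frac34\leq|u_1|\leq\frac54,\ |u_2|\leq1\}$;
\item on each $B_j$ it has the form $m(\ph)d\ph$ with $\int m\,d\ph=\pm1$.
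\end{itemize}
For example, take the differential of a smooth step function of $(u_1-1)/z(u_2)$ on $|u_2|<1$, where $0<z\leq\frac14$ and $z=(1-|u_2|)/4$ for $|u_2|\geq\frac12$, and add its pull-back under $u\mapsto-u$. Finally put
\[
D_*=\{|u-\tfrac72|<\tfrac14\},\qquad O=\{|y|<1,\ u\in D_*\}.
\]

\begin{prop}\label{prop-model}
There is $\beta_0>0$ with the following property. For all $T,\ka>0$ there are a function $\la$, equal to $1$ on $[-1,1]$, and a soldered foliation $(F,\theta)$ on $A\times\cc$ such that:
\begin{enumerate}
\item $(F,\theta)$ is standard outside $\{|y|\leq5,\ |u|\leq3\}$, and it can be deformed to the standard one through soldered foliations with this property.
\item For some $r_1<r_0$, let $P$ be the union of the four sets $\{|y|\leq5,\ r\leq r_1\}$. Outside $P$ the foliation is given by
\begin{equation}\label{eq-flat}
dy=0,\qquad dt=a(y)\si,
\end{equation}
where $a=\beta_0/\ka$ for $|y|\leq2$ and $a=0$ for $|y|\geq3$.
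\item Outside the sets $A\times B_j$ one has $|\theta-du|\leq\frac12$ in the frame of $V$ determined by $(\la(dt-a\si),dy)$ as in the proof.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\beta:\rr\to[0,\beta_0]$ equal to $\beta_0$ for $|y|\leq2$ and to $0$ for $|y|\geq3$, and put $a=\beta/\ka$. For $|y|\geq2$ the function $\la$ will be a small constant $\la_0$, chosen last. In both steps below, $F$ is the common kernel of a $1$-form $\nu_1$ and of $\nu_2=dy$. We trivialise $V$ by
\[
(\la\nu_1,\nu_2)\t(\nu_1\wedge\nu_2)^{-2/3}\t l ,
\]
and write $\mathsf n=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. Recall that the Bott connection on $N^*$ is $\na_X\nu=\iota_Xd\nu$.

\emph{Step 1: away from the four points.} Take $\nu_1=dt-a\si$. The connection on $V$ is then
\begin{equation}\label{eq-conn}
\na=d+\si\,\mathsf B(y),\qquad \mathsf B=\beta+\la a'\mathsf n ,
\end{equation}
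and $|\mathsf B|\leq2\beta_0$ if $\la_0$ is small.

Let $\zeta$ be an odd function equal to $1$ on $[\frac14,\infty)$, and put $\hat u=(\zeta(u_1),\zeta(u_2))$. On $B_j$ the function $\hat u$ is constant, equal to the centre. The form $\theta'=du+\si\,\mathsf B(u-\hat u)$ satisfies
\[
d_F\theta'=\mathsf B\,\si\wedge d\hat u .
\]
The right side is supported over a compact part of the rectangle $R=\{|u_1|<2,\ |u_2|<\frac12\}$. On $R$ we have $\si=d\psi$ with $\psi$ even. The form $e^{\psi\mathsf B}\si\wedge d\hat u$ changes sign under the orientation-preserving map $u\mapsto-u$, so its integral over $R$ is zero. By \eqref{eq-move} it equals $d\alpha$, where $\alpha$ has compact support in $R$ and depends smoothly on $\mathsf B$. Then
\[
\theta=\theta'-e^{-\psi\mathsf B}\,\mathsf B\,\alpha
\]
is $d_F$-closed. It equals $du$ if $|u|\geq3$ or $|y|\geq3$. Since $\si\t(u-\hat u)$ is bounded, $|\theta-du|\leq C\beta_0$ with $C$ depending only on the planar data. We fix $\beta_0$ so small that $C\beta_0\leq\frac12$ and $2\beta_0\max|m|\leq\frac15$. On the punctured disc $B_j$ we have
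\[
\theta=\na s,\qquad s=u-\hat u=r(\cos\ph,\sin\ph).
\]

\emph{Step 2: filling the discs.} Choose closed intervals $I'\Subset I\Subset(0,r_0)$ and functions as follows:
\begin{itemize}
\item $f(r)\in[0,1]$ is $0$ to the left of $I'$ and $1$ to the right of $I'$;
\item $h(y,r)\in[0,1]$ is $0$ on $[-3,3]\times I'$ and $1$ outside $[-4,4]\times I$;
\item $b(y,r)\geq0$ has compact support in $(-5,5)\times(0,r_0)$, and on $[-4,4]\times I$ it equals a constant $b_0$ with $\ka b_0\geq10\max|h_r|$.
\end{itemize}
We take $h$ and $b$ independent of $y$ for $|y|\leq3$. On $A\times B_j$ we now use
\[
\nu_1=h\,(dt-af\si)-b\,dr .
\]
This form is nowhere zero. It agrees with the one from Step 1 near $r=r_0$, and it equals $dt$ near $r=0$ and for $|y|\geq5$. For $r>0$ the plane field $F$ is spanned by
\[
Z=h\,\pa_r+b\,\pa_t,\qquad Z'=\pa_\ph+afm\,\pa_t .
\]
These fields commute because $haf'=0$, so $F$ is a foliation. One computes
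\[
\iota_Zd\nu_1=h_r\nu_1+(hb_y-h_yb)\nu_2,\qquad \iota_{Z'}d\nu_1=ha'fm\,\nu_2 .
\]
Hence on $V$,
\begin{equation}\label{eq-connZ}
\begin{aligned}
\na_Z&=Z+\ka b+h_r\diag(\tfrac13,-\tfrac23)+\la(hb_y-h_yb)\mathsf n,\\
\na_{Z'}&=Z'+fm(\beta+\la ha'\mathsf n).
\end{aligned}
\end{equation}
Define $\theta=\na s$ again. This form is closed. It agrees with Step 1 near $r=r_0$, and it equals $du$ near $r=0$ and for $|y|\geq5$.

The terms of \eqref{eq-connZ} containing $\mathsf n$ vanish for $|y|\leq2$ and are $O(\la_0)$ elsewhere. Moreover $h/r+\ka b$ has a positive lower bound, and $|h_r|\leq\ka b/10$. For small $\la_0$ we therefore get
\[
\na_Zs=\Big(\frac hr+\ka b\Big)(s+s_1),\qquad \na_{Z'}s=is+s_2,\qquad |s_1|,|s_2|\leq\tfrac15|s| .
\]
These two vectors are linearly independent, so $\theta$ is an isomorphism.

For the deformation in (1), first scale $\beta$ to zero, then move $h$ linearly to $1$, and finally scale $b$ to zero. The identity $haf'=0$ holds throughout, and so do the estimates if $\la_0$ is small enough.
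\end{proof}

\subsection{Leafwise exactness}

\begin{prop}\label{prop-exact}
Let $W$ be a positive bundle for the foliation of Proposition \ref{prop-model}, and let $\rho\in\Om^2(F;W)$ be defined on $\{|y|<6,\ |u|<4\}$.
\begin{enumerate}
\item If $\rho$ has compact support in $O$, then $\rho=d_F\alpha$ with $\alpha$ compactly supported in $\{|y|<1,\ |u|<4,\ u\notin\bigcup B_j\}$. For $W=V$ one can achieve $\sup|\alpha|\leq C_0\sup|\rho|$, with $C_0$ independent of $T$ and $\ka$.
\item In general there is a compactly supported $\alpha$ such that $\rho-d_F\alpha$ vanishes near $P$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $k>0$ be the power of $L$ in $W$, and use the frames of $W$ built from $\nu_1,\nu_2$ and $l$.

(1) For $|y|<1$ and $u\notin\bigcup B_j$, the foliation is the flat bundle \eqref{eq-flat} with constant $a$, and the connection on $W$ is $d+k\beta_0\si$. Transport around $B_1$, in a suitable direction, therefore acts on sections of $W$ over a transversal by
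\[
(G\phi)(t,y)=e^{-k\beta_0}\phi(t-a,y).
\]
Choose two topological discs in $\{|u|<4\}\setminus\bigcup B_j$ which both contain $\overline{D}_*$ and whose union is an annulus around $B_1$ alone. Let $\mu$ be supported in $D_*$, with integral $1$. Applying \eqref{eq-move} first in one disc and then in the other shows that $(\phi-G\phi)\t\mu$ is exact for every $\phi$. Also $\rho$ is cohomologous to $\phi_0\t\mu$, where $\phi_0=\int_{D_*}\rho$. The series
\[
\phi=\sum_{n\geq0}G^n\phi_0
\]
converges with all derivatives and solves $\phi-G\phi=\phi_0$. It vanishes for those $y$ for which $\phi_0$ vanishes identically, and $\sup|\phi|\leq(1-e^{-k\beta_0})^{-1}\sup|\phi_0|$. The remaining constants involve only the planar data and $k\beta_0$, which gives the estimate.

(2) We work in one of the sets $A\times B_j$. Near $r=0$ the foliation is a product, so after subtracting an exact form we may assume that $\rho$ vanishes there. It suffices to solve
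\[
\na_Z\phi=\rho(Z,Z')
\]
with $\phi=0$ near $r=0$. Indeed, the form with $\alpha(Z)=0$ and $\alpha(Z')=\phi$ is then a primitive of $\rho$, and it can be cut off outside a neighbourhood of $P$.

Extend $r$ to negative values, with $Z=\pa_r$ and $\rho=0$ there. Define $\phi$ at a point as the integral, over $\tau\geq0$, of the parallel translate to that point of the value of $\rho(Z,Z')$ at time $-\tau$ on its $Z$-orbit. We must show that this integral converges with all derivatives.

As in \eqref{eq-connZ}, we have $\na_Z=Z+k\ka b+\mathsf U(y,r)$ with $|\mathsf U|\leq C(h+|dh|)$. Let $0<\ep<1$. Along an orbit, $y$ and $\ph$ are constant and $r$ is monotone with speed $h$. The orbit therefore spends time at most $r_0/\ep$ in $\{h\geq\ep,\ r\geq0\}$. On $\{h<\ep\}$ we have $b=b_0$, and $|dh|\leq C\sqrt\ep$ because $h$ is non-negative with bounded second derivatives.

By Gronwall's inequality, the first derivatives of the flow are bounded by $C_\ep e^{C\sqrt\ep\,\tau}$, and parallel transport from the support of $\rho$ is bounded by $C_\ep e^{(-k\ka b_0+C\sqrt\ep)\tau}$. Higher derivatives satisfy the same linear equations, with inhomogeneous terms that are polynomial in lower derivatives. By induction, the derivatives of order $n$ of the integrand are bounded by
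\[
C_{n,\ep}\,e^{(-k\ka b_0+C_n\sqrt\ep)\tau},
\]
with $C_n$ independent of $\ep$. For each $n$ this is integrable once $\ep$ is small. Hence $\phi$ is smooth and solves the equation.
\end{proof}

\section{From plane fields to conformal structures}

From now on $M$ is a closed connected four-manifold and $L$ has non-trivial holonomy. In a trivialisation its connection is $d+\eta$, where $\eta$ is closed and not exact.

\subsection{Concentrating the error}
A \emph{box} is a closed foliated chart $\{|x|\leq100,\ |v|\leq100\}\subset\rr^2\times\rr^2$ with plaques $x=\mathrm{const}$ and $x$ oriented, together with a positive parallel section $l_0$ of $L$. These data trivialise $V$, and norms on a box refer to them. Put $D_0=\{|v-75|<10\}$.

\begin{prop}\label{prop-conc}
Let $F$ be a co-oriented foliation of $M$ by surfaces, $\theta_0:F\to V$ an isomorphism, and $\ep>0$. Then $\theta_0$ is homotopic to an isomorphism $\theta_1$ for which there are finitely many disjoint boxes $H_i$ such that:
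\begin{enumerate}
\item every leaf meets the part $\{|x|<1\}$ of some $H_i$;
\item $|\theta_1-dv|<\ep$ on each $H_i$;
\item $d_F\theta_1=\sum\rho_i$, where $\rho_i$ has compact support in $\{|x|<1\}\times D_0\subset H_i$ and $|\rho_i|<\ep$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose metrics on $N$ and $L$. Then choose a Riemannian metric on $M$ for which $F^\perp\to N$ and $\theta_0$ are isometries. At each point we take a centred foliated chart $(x,v)$ and a parallel section of $L$, such that at the centre the chart is isometric, the section has length one, and $\theta_0=dv$. We obtain these charts from a finite atlas by affine changes of coordinates, so all bounds are uniform.

Let $\delta>0$ be small, and let $\{m_i\}$ be a maximal $\delta$-separated set. We choose successively points $c_i$ in the plaque of $m_i$, at distance at most $\delta$ from $m_i$, so that the sets
\[
H_i=\{|x|\leq300\delta,\ |v|\leq\vartheta\delta\},
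\]
taken in the chart at $c_i$, are disjoint. This is possible with a small $\vartheta>0$ independent of $\delta$, for the following reason. Only a bounded number of earlier $H_j$ are close enough to matter. After rescaling by $\delta$, the relevant coordinate changes approach, as $\delta\to0$, isometries that preserve both factors of $\rr^2\times\rr^2$. So each earlier $H_j$ excludes only a set of positions $c_i$ of diameter at most $5\vartheta\delta$.

Decompose $d_F\theta_0$ by a partition of unity subordinate to the balls of radius $2\delta$ about the $m_i$. The $i$-th term is bounded independently of $\delta$, and it is supported in $\{|x|<3\delta,\ |v|<4\delta\}$. Applying \eqref{eq-move} at scale $\delta$, we write it as $\rho_i+d_F\alpha_i$. Here $\rho_i=O(1)$ is supported in $\{|x|<3\delta\}\times\frac{\vartheta\delta}{100}D_0$, and $\alpha_i=O(\delta)$ is supported in $\{|x|<3\delta,\ |v|<5\delta\}$. The latter sets overlap boundedly often. Hence
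\[
\theta_1=\theta_0-\sum\alpha_i=\theta_0+O(\delta),\qquad d_F\theta_1=\sum\rho_i .
\]
Finally divide $x$ by $3\delta$ and $v$ by $\vartheta\delta/100$, and multiply the section of $L$ by the constant that restores $\theta_0=dv$ at $c_i$. In the new coordinates both $\theta_1-dv$ and $\rho_i$ are $O(\delta)$.
\end{proof}

\subsection{Inserting the model}

\begin{prop}\label{prop-embed}
In the situation of Proposition \ref{prop-conc}, with $\ep$ small, there are $T_i,\ka_i>0$ with the following property. For any functions $\la_i:\rr\to(0,1]$ equal to $1$ on $[-1,1]$, the standard soldered foliations on
\[
\{|y|\leq6,\ |u|\leq4\}\subset A_i\times\cc
\]
embed into $(M,F,\theta_1)$. The images are disjoint from each other and from the supports of the $\rho_j$. The $i$-th image meets $\{|x|<1\}\subset H_i$ in the set where $(t,y)=x$, and there $u$ differs from $v$ by $O(\ep)$ in the leafwise $C^1$-norm.
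\end{prop}

\begin{proof}
On $\{|v|\leq50\}\subset H_i$ the form $\theta_1$ is closed. Its primitive $p$ with $p(x,0)=0$ is $O(\ep)$-close to $v$ in the leafwise $C^1$-norm. It is therefore a leafwise coordinate whose range contains $\{|p|\leq40\}$.

The boxes are disjoint closed balls, so removing them affects neither connectedness nor the fundamental group. Hence the $x^1$-axis of $H_i$ extends to a loop $\gamma_i$ which does not otherwise meet the boxes and has $\int_{\gamma_i}\eta>0$. Tangency to $F$ is a condition of codimension two. By general position we may thus assume that the $\gamma_i$ are embedded, disjoint and nowhere tangent to $F$.

We drop the index $i$. Since $N$ is oriented, the set $\gamma\cup\{|x|\leq10,\ v=0\}$ lies in a transverse surface $\Sigma$ with oriented coordinates $x^1\in\rr/\La\zz$ and $x^2$, which extend those of the box and in which $\gamma=\{x^2=0\}$. The form $\theta_1$ is closed near $\gamma\cup\{|x|\leq10,\ |p|\leq30\}$. A neighbourhood of this set is therefore identified with a neighbourhood of the corresponding set in the standard example $T^*\Sigma[2]\t L$.

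We now parametrise part of $\Sigma$ so that the model fits into this neighbourhood. For small $\ell>0$ choose an even $T$-periodic function $\omega$ with values in $[\ell,1]$ such that
\[
\omega=1\ \text{ on }[-1,1],\qquad |\omega'|\leq\omega,\qquad \omega(t)\leq\max(\ell,e^{1-|t|/2})\ \text{ for }|t|\leq T/2,
\]
where $T$ is determined by $\int_0^T\omega=\La$. Embed $\{|y|\leq6\}\subset A$ into $\Sigma$ by
\[
x^1=\int_0^t\omega,\qquad x^2=\omega(t)\,y .
\]
Put $\ka=T^{-1}\int_\gamma\eta$. Continue $l_0$ parallelly over $|t|\leq T/2$. Then $l=e^{\ka t}l_0$ closes up to a section over $A$ with $\na l=\ka\,dt\t l$, and $e^{\ka t}$ is bounded independently of $\ell$. The Jacobian of the embedding is $\omega^2$, so the induced map of the bundles $T^*[2]\t L$ is
\[
p=e^{\ka t}\,\omega^{1/3}\Big(\la u_1-y\frac{\omega'}{\omega}u_2,\ u_2\Big).
\]
Where $\omega>\ell$ we have $|x|<10$ and $|t|\leq2+2\log(1/\ell)$, while $T\geq(\La-12)/\ell$. So $\ka t\to0$ there as $\ell\to0$, and $|p|\leq7e^{\ka t}|u|<30$. Where $\omega=\ell$, both $x^2$ and $p$ tend to zero uniformly, so this part lies in an arbitrarily small neighbourhood of $\gamma$. For small $\ell$ we obtain the required embeddings. Over $|x|<1$ we have $(t,y)=x$ and $p=e^{\ka t}u$, which gives the last assertion.
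\end{proof}

\begin{prop}\label{prop-sold}
Every formal structure on $M$ is homotopic to a soldered foliation $(F,\theta)$ with $H^2(F;W)=0$ for all positive bundles $W$.
\end{prop}

\begin{proof}
Thurston \cite{thurston} proved that every field of $2$-planes on a manifold of dimension at least four is homotopic to an integrable one. We may therefore start with a co-oriented foliation $F_0$ and an isomorphism $\theta_0:F_0\to V$. Apply Propositions \ref{prop-conc} and \ref{prop-embed}, and replace each embedded standard piece by the model of Proposition \ref{prop-model}. This gives a homotopic pair $(F,\theta_2)$, in which $F$ is a foliation and $d_F\theta_2=\sum\rho_i$. Write $O_i$ and $P_i$ for the copies of $O$ and $P$.

Over $\{|x|<1\}\subset H_i$ nothing has changed in the region $|u|>3$. Choose a fixed topological disc in $\{3.2<|v|<100\}$ that contains $\overline D_0$ and $\{|v-\frac72|\leq\frac18\}$. By \eqref{eq-move} in this disc,
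\[
\rho_i=\rho_i'+d_F\alpha_i',
\]
where $\rho_i'$ is compactly supported in $O_i$ and both $\rho_i'$ and $\alpha_i'$ are $O(\ep)$. Proposition \ref{prop-exact}(1) gives $\rho_i'=d_F\alpha_i$ with $\alpha_i=O(\ep)$. All constants are independent of the boxes, of $T_i$ and of $\ka_i$.

The forms $\alpha_i+\alpha_i'$ have disjoint supports. On these supports $\theta_2^{-1}$ is uniformly bounded, by Propositions \ref{prop-model}(3) and \ref{prop-conc}(2). So if $\ep$ was chosen small enough, then
\[
\theta=\theta_2-\sum(\alpha_i+\alpha_i')
\]
is a $d_F$-closed isomorphism, linearly homotopic to $\theta_2$.

Next we show that every leaf of $F$ through a point outside $\bigcup P_i$ meets $\bigcup O_i$. If the point lies in one of the models, then by \eqref{eq-flat} its leaf leads to the unchanged region $|u|>3$. From a point of the unchanged region, Proposition \ref{prop-conc}(1) provides a path to some $O_i$ within a leaf of $F_0$. This path meets the modified regions in finitely many discs $\{(t,y)\}\times\{|u|\leq3\}$. We reroute it through their collars $3<|u|<4$, after which it lies in a leaf of $F$.

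Now let $W$ be positive and $\rho\in\Om^2(F;W)$. By Proposition \ref{prop-exact}(2) we may assume that $\rho$ vanishes near $\bigcup P_i$. By $(*)$ and the preceding paragraph, it is then cohomologous to a form compactly supported in $\bigcup O_i$. Such a form is exact by Proposition \ref{prop-exact}(1).
\end{proof}

\subsection{Twistor spinors and conformal holonomy}

\begin{thm}\label{thm-main}
Let $M$ be a closed connected four-manifold and $E$ an oriented flat real line bundle with non-trivial holonomy. Every formal structure on $M$ is homotopic to one induced by a conformal spin structure $\C$ of signature $(2,2)$ with a nowhere vanishing twistor spinor $\chi\in\Ga(S_+[\frac12]\t E)$. One can arrange that $\chi$ is parallel near each point for some local metric in $\C$, and that
\[
\hol(\C)=\sll(3,\rr)\ltimes\rr^3 .
\]
\end{thm}

\begin{proof}
Take $L=E^{-4/3}$. Propositions \ref{prop-sold}, \ref{prop-div} and \ref{prop-spinor} give everything except equality in \eqref{eq-hol}. We obtain equality by modifications inside one chart.

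On a small convex chart, the condition $\delta(g)=0$ is equivalent to
\[
\Phi_{11}=\Theta_{p_2p_2},\qquad\Phi_{12}=-\Theta_{p_1p_2},\qquad\Phi_{22}=\Theta_{p_1p_1}
\]
for some function $\Theta$, which is otherwise arbitrary. Multiplying $\Theta$ by a cut-off function, we make the metric flat on a ball $B$. We identify $B$ with an open subset of the flat model. There the group $H$ acts by local conformal transformations that preserve $\chi$.

Inside a small ball in $B$, replace $\Theta=0$ by a compactly supported function whose fourth $p$-derivatives do not all vanish. Up to a non-zero factor, these derivatives are the components of the half of the Weyl curvature that acts on $S_-$; this follows by differentiating \eqref{eq-LC}, see also \cite{dunajski}. The subbundle $S_-[-\frac12]$ injects into the quotient of the spin tractor bundle by the parallel tractor. So the holonomy algebra of the modified ball, based at a point of its flat collar, contains an element $X\in\mathfrak h$ with non-zero image in $\sll(3,\rr)$.

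If we move the modification by an element $h\in H$ close to the identity, the spinor and its kernel are preserved, and the holonomy algebra contains $\mathrm{Ad}(h)X$. These elements span the ideal generated by $X$. That ideal maps onto $\sll(3,\rr)$, hence contains $[\sll(3,\rr),\rr^3]=\rr^3$, and so equals $\mathfrak h$. Therefore, as long as the holonomy algebra over $B$ is a proper subalgebra of $\mathfrak h$, we can enlarge it by such a modification in a new small ball disjoint from the earlier ones. After at most eleven steps it equals $\mathfrak h$.
\end{proof}

It remains to decide when formal structures exist.

\begin{cor}\label{cor-top}
Let $M$ be a closed connected oriented four-manifold with $b_1(M)>0$. The following are equivalent:
\begin{enumerate}
\item For some oriented flat real line bundle $E$, there is a conformal spin structure of signature $(2,2)$ on $M$ with a nowhere vanishing chiral twistor spinor with values in $E$.
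\item For every such $E$ with non-trivial holonomy there is such a structure, with conformal holonomy algebra $\sll(3,\rr)\ltimes\rr^3$.
\item $M$ is spin and $2|e(M)|=3|\sign(M)|$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $b_1(M)>0$, (2) implies (1). Assume (1). Then $TM\cong\xi\oplus\xi$ for an oriented plane bundle $\xi$, with Euler class $c$ say. Hence $w_2(M)=0$. For the orientation of $\xi\oplus\xi$ we get $e(M)=c^2$ and $3\sign(M)=p_1=2c^2$, which is (3).

Assume (3), and orient $M$ so that $2e(M)=3\sign(M)$. By Rokhlin's theorem $\sign(M)=16k$, and so $e(M)=24k$. We claim that some $c\in H^2(M;\zz)$ has $c^2=24k$. For $k=0$ take $c=0$. Otherwise the intersection form is even and non-zero, hence indefinite by Donaldson's theorem \cite{donaldson}. It then has a hyperbolic summand and represents every even integer.

Let $\xi$ have Euler class $c$. The oriented bundles $\xi\oplus\xi$ and $TM$ have the same classes $w_2$, $e$ and $p_1$, so they are isomorphic by \cite{dw}. This provides a formal structure, and Theorem \ref{thm-main} gives (2).
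\end{proof}

\begin{cor}\label{cor-ex}
The algebra $\sll(3,\rr)\ltimes\rr^3$ is the holonomy algebra of a conformal structure of signature $(2,2)$
\begin{enumerate}
\item on every closed connected parallelisable four-manifold;
\item on every closed connected spin four-manifold with $b_1>0$, after a connected sum with suitably many copies of $K3$ and $S^2\times S^2$;
\item on some closed four-manifold with any prescribed finitely presented fundamental group that has infinite abelianisation.
\end{enumerate}
\end{cor}

\begin{proof}
A closed parallelisable four-manifold is spin with $e=\sign=0$, and $e=2-2b_1+b_2=0$ forces $b_1>0$. This gives (1).

For a spin four-manifold the integer $e+\frac32\sign$ is even. A summand $S^2\times S^2$ raises it by $2$, and a summand $K3$ lowers it by $2$. It can therefore be made zero, which gives (2).

Part (3) follows from (2), since every finitely presented group is the fundamental group of a closed spin four-manifold.
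\end{proof}

\begin{thebibliography}{99}

\bibitem{bfgk} H. Baum, Th. Friedrich, R. Grunewald and I. Kath, \emph{Twistors and Killing spinors on Riemannian manifolds}, Teubner, 1991.

\bibitem{bm} M. Bertelson and G. Meigniez, \emph{Conformal symplectic structures, foliations and contact structures}, arXiv preprint, 2021.

\bibitem{bryant} R. L. Bryant, \emph{Pseudo-Riemannian metrics with parallel spinor fields and vanishing Ricci tensor}, arXiv:math/0004073.

\bibitem{dgmy} J. Davidov, G. Grantcharov, O. Mushkarov and M. Yotov, \emph{Compact complex surfaces with geometric structures related to split quaternions}, arXiv:1205.2580.

\bibitem{dw} A. Dold and H. Whitney, \emph{Classification of oriented sphere bundles over a $4$-complex}, Ann. of Math. \textbf{69} (1959), 667--677.

\bibitem{donaldson} S. K. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and $4$-manifold topology}, J. Differential Geom. \textbf{26} (1987), 397--428.

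\bibitem{dunajski} M. Dunajski, \emph{Anti-self-dual four-manifolds with a parallel real spinor}, Proc. R. Soc. Lond. A \textbf{458} (2002), 1205--1222.

\bibitem{dt} M. Dunajski and P. Tod, \emph{Four-dimensional metrics conformal to K\"ahler}, Math. Proc. Cambridge Philos. Soc. \textbf{148} (2010), 485--503.

\bibitem{em} Y. Eliashberg and E. Murphy, \emph{Making cobordisms symplectic}, J. Amer. Math. Soc. \textbf{36} (2023), 1--29.

\bibitem{haefliger} A. Haefliger, \emph{Some remarks on foliations with minimal leaves}, J. Differential Geom. \textbf{15} (1980), 269--284.

\bibitem{hammerl} M. Hammerl, \emph{A Berger criterion for conformal holonomy}, arXiv:2612.22576.

\bibitem{hs} M. Hammerl and K. Sagerschnig, \emph{A non-normal Fefferman-type construction of split-signature conformal structures admitting twistor spinors}, arXiv preprint, September 2011.

\bibitem{hs2} M. Hammerl and K. Sagerschnig, \emph{The twistor spinors of generic $2$- and $3$-distributions}, Ann. Global Anal. Geom. \textbf{39} (2011), 403--425.

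\bibitem{hsstz1} M. Hammerl, K. Sagerschnig, J. \v{S}ilhan, A. Taghavi-Chabert and V. \v{Z}\'adn\'{\i}k, \emph{A projective-to-conformal Fefferman-type construction}, SIGMA \textbf{13} (2017), 081.

\bibitem{hsstz2} M. Hammerl, K. Sagerschnig, J. \v{S}ilhan, A. Taghavi-Chabert and V. \v{Z}\'adn\'{\i}k, \emph{Conformal Patterson--Walker metrics}, Asian J. Math. \textbf{23} (2019), 703--734.

\bibitem{kamada} H. Kamada, \emph{Neutral hyperk\"ahler structures on primary Kodaira surfaces}, Tsukuba J. Math. \textbf{23} (1999), 321--332.

\bibitem{lischewski} A. Lischewski, \emph{Reducible conformal holonomy in any metric signature and application to twistor spinors in low dimension}, Differential Geom. Appl. \textbf{40} (2015), 252--268.

\bibitem{thurston} W. Thurston, \emph{The theory of foliations of codimension greater than one}, Comment. Math. Helv. \textbf{49} (1974), 214--231.

\bibitem{vogel} T. Vogel, \emph{Existence of Engel structures}, Ann. of Math. \textbf{169} (2009), 79--137.

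\end{thebibliography}

\end{document}
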